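\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\title{A $(\frac97+\eps)$-Approximation for 2-Vertex-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2-vertex-connected spanning subgraph problem asks for the fewest edges of a
graph that keep it connected after the failure of any one vertex. The best
published approximation factor for this problem is
$\frac{21}{16}+\eps=1.3125+\eps$.

We give a deterministic algorithm with factor $\frac97+\eps<1.2858+\eps$ on
arbitrary graphs. It replaces certain paths that every solution must buy by
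pseudo-edges, and computes a triangle-free 2-matching in the resulting graph.
Every short cycle that survives can be traversed completely from any starting
vertex, and this makes the solution cheap to repair.
\end{abstract}

\section{Introduction}

A basic task in network design is to keep a network connected when one of its
nodes fails, using as few links as possible. We call a graph 2VC if it is
2-vertex-connected.

\begin{definition}[2-Vertex-Connected Spanning Subgraph Problem (2VCSS)]
The input is a 2VC graph $G=(V,E)$. The task is to find a set $S\subseteq E$ of
minimum cardinality such that $(V,S)$ is 2VC.
\end{definition}

The problem is APX-hard~\cite{CL}. Khuller and Vishkin~\cite{KV} obtained the
factor $\frac53$. This was lowered to $\frac32$~\cite{GVS,CT}, then to
$\frac{10}{7}$ by Heeger and Vygen~\cite{HV}, and then to $\frac43$ by
Bosch-Calvo, Grandoni and Jabal Ameli~\cite{BGJ}. The current record is
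$\frac{21}{16}+\eps$, due to Jabal Ameli, Kobayashi and Noguchi~\cite{JKN}.

For the edge-connectivity version, 2ECSS, progress has been faster. The factor
$1.326$~\cite{GGJ} was followed by $1.3+\eps$~\cite{KN}, by
$\frac54$~\cite{BGGHJL}, and by a factor slightly below $\frac54$~\cite{HLL}.
These algorithms contract subgraphs in which every solution is expensive, an
operation that does not preserve vertex-connectivity. They also join components
along paths, and it does no harm if such a path touches a short cycle in a
single vertex. In 2VCSS that vertex becomes a cut-vertex. If the cycle has six
vertices, the obvious repair brings its cost to eight edges, a ratio of
$\frac43$. One is led to ask:
\begin{itemize}
\item \emph{Can 2VCSS be approximated within a factor below $1.3$, as 2ECSS can?}
\end{itemize}

\paragraph{Our Results}
We show that it can, with no assumption on the input graph.

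\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a deterministic polynomial time
$(\frac97+\eps)$-approximation algorithm for 2VCSS.
\end{theorem}

Our algorithm resembles the scheme that Hyatt-Denesik, Jabal-Ameli and
Sanit\`a~\cite{HJS} use for flexible vertex connectivity. They remove certain
cycles with vertices of degree two, and represent the short paths that any
solution must buy by \emph{pseudo-edges}. A tractable problem on the
pseudo-edges then gives both a lower bound and a partial solution, which they
complete while counting blocks. Their tractable problem is matroid intersection.
Ours is triangle-free 2-matching.

In Section~\ref{sec:initial} pseudo-edges turn the troublesome 6-cycles into
triangles, so that the 2-matching avoids them. In Section~\ref{sec:pseudo} we
show that a path through any number of other components then costs no more than
a single edge, even when it touches short cycles in single vertices. These are
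the two main new steps. Sections~\ref{sec:cut} and~\ref{sec:merge} remove the
cut-vertices and merge the components.

Several other ingredients come from earlier work. The reduction to structured
graphs is from~\cite{BGJ}. Charging one unit per component, one per block and
$\frac14$ per bridge, and the local exchanges at leaf blocks, follow the
approach of~\cite{GGJ,BGJ}. Triangle-free initial solutions were introduced
in~\cite{KN}. Excluding further cycles from the initial solution, including the
cycles of type (F2) below, is the idea of~\cite{JKN}. We also use P\'osa's
rotations~\cite{Posa}.

We do not reach the factor $\frac54$ known for 2ECSS. Below $\frac97$ one would
also have to deal with 7-cycles, and we leave this open.

\subsection{Preliminaries}

Graphs are simple, $n=|V|$, and $\opt\ge n$ is the size of an optimal solution.
We identify an edge set with the spanning subgraph that it forms. A
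\emph{2-matching} is an edge set of maximum degree at most two, and a
\emph{cover} is an edge set of minimum degree at least two.

A \emph{block} is a maximal 2VC subgraph with at least three vertices. The edges
that lie in no block are the \emph{bridges}. A \emph{leaf block} is a block with
exactly one cut-vertex. Consider a connected graph of minimum degree at least
two that is not 2VC. Its blocks, bridges and cut-vertices form the usual
block-cut tree, whose leaves are the leaf blocks.

We often use the following standard fact. Suppose that we join the ends of a
path $P$ by a new path. Then the two paths and all blocks that contain an edge
of $P$ become one block, and the other blocks and bridges do not change.

\begin{definition}[Structured Graph~\cite{BGJ}]
A 2VC graph $G$ is \emph{structured} if
\begin{enumerate}
\item whenever $G-\{x,y\}$ is disconnected, $xy\notin E$, and $G-\{x,y\}$ has
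exactly two components, one of which is a single vertex; and
\item no 5-cycle of $G$ contains two vertices of degree two in $G$.
\end{enumerate}
\end{definition}

The next two lemmas are Lemmas 2.8 and 3.1 of~\cite{BGJ}, in the form restated
in~\cite{JKN}.

\begin{lemma}[\cite{BGJ}]\label{lem:reduction}
Let $1<\alpha\le\frac32$ be a constant. If on structured graphs one can find in
polynomial time a solution of size at most $\max\{\opt,\alpha\,\opt-2\}$, then
2VCSS has a polynomial time $\alpha$-approximation.
\end{lemma}

\begin{lemma}[\cite{BGJ}]\label{lem:three}
If $G$ is structured and $X\subseteq V$ satisfies $|X|\ge4$ and
$|V\setminus X|\ge4$, then there are three vertex-disjoint edges between $X$ and
$V\setminus X$.
\end{lemma}

We also need the following result of Bosch-Calvo, Grandoni, Kobayashi and
Noguchi.

\begin{lemma}[\cite{BGKN}]\label{lem:ptas}
For every fixed $\eta>0$ there is a polynomial time $(1-\eta)$-approximation
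algorithm for finding a maximum-weight triangle-free 2-matching in a graph with
nonnegative edge weights.
\end{lemma}

\section{$(\frac97+\eps)$-Approximation for 2VCSS}

Throughout this section $G$ is structured and $n\ge12$. Let $X$ be a cycle of
$G$. A \emph{port} of $X$ is a vertex of $X$ with a neighbour outside $X$. A
\emph{Hamiltonian path of $X$} is a Hamiltonian path of $G[V(X)]$, so it may use
chords. Two consecutive vertices of $X$ are always the ends of such a path.

\begin{definition}[Forbidden Cycle]
A 6-cycle is \emph{forbidden} if it can be written as $v_1u_1v_2u_2v_3u_3$ so
that
\begin{itemize}
\item[(F1)] $u_1$ and $u_2$ have degree two in $G$, or
\item[(F2)] all neighbours of $u_1,u_2,u_3$ in $G$ lie in $\{v_1,v_2,v_3\}$.
\end{itemize}
\end{definition}

The other short cycles have the following property, proved in
Appendix~\ref{app:ham}.

\begin{lemma}\label{lem:ham}
Let $X$ be a cycle of length at most six that is not forbidden. For every
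$u\in V(X)$ there is a Hamiltonian path of $X$ from $u$ to a port other than $u$.
\end{lemma}

Let $w\notin V(X)$ have a neighbour in $X$. We say that $X$ is \emph{stuck at
$w$} if no Hamiltonian path of $X$ starts at a neighbour of $w$ and ends at a
vertex with a neighbour outside $V(X)\cup\{w\}$. The next lemma is proved in
Appendix~\ref{app:stuck}.

\begin{lemma}\label{lem:stuck}
Let $X$ be a cycle of length four, five or six that is not forbidden and is
stuck at $w$. Then $X$ has length six, the neighbours of $w$ in $X$ have no
other neighbour outside $X$, and $X$ is stuck at no other vertex.
\end{lemma}

\subsection{Initial Solution}\label{sec:initial}

\begin{lemma}\label{lem:cover}
For every fixed $\eta>0$ one can compute in polynomial time a cover $S$ with
$|S|\le\opt+4\eta n$ in which no component is a triangle or a forbidden cycle.
\end{lemma}

\begin{proof}
A \emph{piece of type 1} is a path $v_1u_1v_2u_2v_3$ in which $u_1$ and $u_2$
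have degree two in $G$. We call $v_2$ its \emph{middle}. Since $G$ is
structured, $v_1v_3\notin E$. A \emph{piece of type 2} is a cycle as in (F2).
Every forbidden cycle contains a piece. Fix a maximal family of vertex-disjoint
pieces, with $s_1$ of type 1 and $s_2$ of type 2. From now on, ``piece'' means a
member of this family.

We build a simple graph $G'$ on $n'=n-3s_1-3s_2$ vertices.
\begin{itemize}
\item For a piece of type 1, delete $u_1,v_2,u_2$ and add the pseudo-edge
$v_1v_3$.
\item For a piece of type 2, delete $u_1,u_2,u_3$ and all edges among
$v_1,v_2,v_3$, and add a triangle of pseudo-edges on $v_1,v_2,v_3$.
\end{itemize}
Each pseudo-edge stands for a subpath of its piece. The other edges of $G'$ are
\emph{real}. A triangle-free 2-matching of $G'$ is \emph{complete} if it has one
pseudo-edge from each piece of type 1 and two from each piece of type 2.

\begin{claim}\label{clm:lower}
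There is a complete $M^*$ with $|M^*|\ge 2n'-\opt+3s_1+4s_2$.
\end{claim}

\begin{proof}
Let $O$ be an optimal solution. Since $O$ is 2VC, every set $Z\subsetneq V$ with
$|Z|\ge2$ has two vertices incident with edges of $O$ that leave $Z$. Let $F$
consist of the real edges of $G'$ that lie in $O$, the pseudo-edge of each piece
of type 1, and two pseudo-edges of each piece of type 2. We choose the latter
two so that both ends of the path they form have an edge of $O$ leaving the
piece. Let $D$ be the set of edges of $O$ that are incident with a middle and
are not edges of its piece.

The set $O$ contains the four edges of each piece of type 1, and at least six
edges inside each piece of type 2. Hence
\begin{equation}\label{eq:FD}
|F|+|D|\le\opt-3s_1-4s_2.
\end{equation}
Every vertex of $G'$ has degree at least two in $F\cup D$. These degrees sum to
at most $2|F|+|D|$, because every edge of $D$ has an end outside $G'$.

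Let $\tau$ be the number of components of $F$ that are triangles. Such a
component avoids the pieces of type 2, so it stands for a triangle of $O$ or for
a 6-cycle of $O$ through a piece of type 1. Two vertices of this cycle have
edges of $O$ leaving it. One of them is not a middle, and its leaving edge must
lie in $D$. So each triangle component has a vertex of degree two in $F$ and of
degree at least three in $F\cup D$. Writing
$\mathrm{ex}(F)=\sum_v\max\{\deg_F(v)-2,0\}$, we obtain
$\mathrm{ex}(F)\le 2|F|+|D|-2n'-\tau$, that is,
\begin{equation}\label{eq:ex}
|F|-\mathrm{ex}(F)-\tau\ge 2n'-|F|-|D|.
\end{equation}

Every triangle of $F$ has at most one pseudo-edge. Delete one real edge from
each triangle component. Any remaining triangle has a vertex of degree at least
three, and we delete a real edge of the triangle at that vertex. This splits no
component, so it creates no triangle component. Once no triangle is left, delete
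real edges at vertices of degree at least three until $F$ is a 2-matching. Only
the first $\tau$ deletions can decrease $|F|-\mathrm{ex}(F)$, each by one. The
result is complete, and \eqref{eq:FD} and \eqref{eq:ex} give the bound.
\end{proof}

Give weight $1$ to the real edges and weight $4$ to the pseudo-edges, and let
$M'$ be the output of Lemma~\ref{lem:ptas}. If a piece has too few pseudo-edges
in $M'$, delete all real edges of $M'$ at its vertices and add the missing
pseudo-edges. We lose at most four real edges for each pseudo-edge gained. So we
may assume that $M'$ is complete and has weight at least that of $M^*$ minus
$4\eta n$. The two have equally many pseudo-edges, so $|M'|\ge|M^*|-4\eta n$.
Replacing pseudo-edges by their paths gives a 2-matching $M$ of $G$ with
\[
|M|=|M'|+3s_1+2s_2\ge 2n-\opt-4\eta n.
\]

The \emph{deficiency} $\sum_v\max\{2-\deg(v),0\}$ of $M$ is $2(n-|M|)$. We first
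add the two missing edges of each piece of type 2, and then add edges at
vertices of degree less than two until we have a cover. Each added edge lowers
the deficiency. Suppose that some component is now a cycle of length at most six
that is not a cycle of $M$. Then one of its edges lowered the deficiency by two,
so we can afford to add an edge leaving it, and we do so. The resulting cover
$S$ has $|S|\le2n-|M|\le\opt+4\eta n$.

Suppose that a component $Y$ of $S$ is a triangle or a forbidden cycle. Then $Y$
is a cycle of $M$. It avoids the pieces of type 2, since these are cycles of $S$
but not of $M$. If $Y$ meets a piece of type 1, then it contains that piece and
comes from a triangle of $M'$, which is impossible. So $Y$ meets no piece. By
maximality it is not forbidden, and it is not a triangle because $M'$ is
triangle-free.
\end{proof}

A \emph{ring} is a component that is a cycle of length four, five or six and is
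not forbidden. A cover is \emph{canonical} if each of its components is
\begin{itemize}
\item a ring, or
\item a 2VC graph with at least seven edges, or
\item a graph that is not 2VC, in which every block has at least four edges and
every leaf block has at least six.
\end{itemize}
Local exchanges give the next lemma; see Appendix~\ref{app:canonical}.

\begin{lemma}\label{lem:canonical}
The cover of Lemma~\ref{lem:cover} can be made canonical in polynomial time
without increasing its size.
\end{lemma}

\subsection{Paths as Pseudo-Edges}\label{sec:pseudo}

Let $H$ be a connected graph of minimum degree at least two, with $b(H)$ blocks
and $t(H)$ bridges. Let $v$ be a vertex incident with $k$ bridges. Its
\emph{surplus} is $\max\{k-1,0\}$ if $v$ lies in a block, and $k-2$ otherwise.
With $s(H)$ denoting the total surplus, we set
\[
\cost(H)=|E(H)|+1+b(H)+\tfrac14t(H)+\tfrac12s(H).
\]
If $H$ is 2VC, then $\cost(H)=|E(H)|+2$. Note that a vertex that joins a block
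while losing at least one of its bridges does not gain surplus.

The algorithm maintains a cover $S$. Each component $K$ is either \emph{raw},
meaning that it is a component of the canonical cover, or \emph{processed}. Only
raw components count as rings. At most one processed component is not 2VC. We
define
\[
\val(K)=\begin{cases}\frac97|E(K)|&\text{if $K$ is raw,}\\
\cost(K)&\text{if $K$ is processed,}\end{cases}
\qquad\qquad \Phi(S)=\sum_K\val(K).
\]
If $W$ is the vertex set of a union of components, then $\val(W)$ is the sum of
their values. The following bound is proved in Appendix~\ref{app:value}.

\begin{lemma}\label{lem:value}
Every component $K$ that is not a ring has $\val(K)\ge\cost(K)$. If $K$ is raw
and not 2VC, then $\val(K)\ge\cost(K)+\frac37+\frac1{28}t(K)$.
\end{lemma}

We absorb rings by stringing them into a path. A \emph{chain from $s$} is a path
$Q$ that starts at $s$ and whose vertex set consists of $s$ and the vertices of
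one or more rings. The vertex $s$ may lie on one of these rings. Consider an
edge of $G$ from the last vertex of $Q$ to a vertex $y$. It is an \emph{exit} if
$y$ lies neither on $Q$ nor on a ring. It is a \emph{return edge of length $b$}
if $y$ lies on $Q$ and the edge closes a cycle with $b$ vertices.

\begin{lemma}\label{lem:chain}
Let $Q$ be a chain from $s$ whose last vertex has a neighbour outside $Q$. In
polynomial time one can find a chain $Q'$ from $s$ with $V(Q')\supseteq V(Q)$,
together with an exit or a return edge of length at least seven. In the latter
case $V(Q')\ne V(Q)$.
\end{lemma}

\begin{proof}
Let $z_1,z_2,\dots$ be the vertices of $Q$, listed from its last vertex. If
$z_1$ has an exit, stop. Otherwise $z_1$ has a neighbour on a ring $X$ disjoint
from $Q$. By Lemmas~\ref{lem:ham} and~\ref{lem:stuck}, we can append a
Hamiltonian path $y_1\dots q$ of $X$ such that $q$ has a neighbour
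$q'\notin V(X)$, with $q'\ne z_1$ if $|V(X)|\le5$. If $q'\notin V(Q)$, repeat
with the longer chain.

If $q'=z_k$, then $qq'$ is a return edge of length $|V(X)|+k$. We output it
unless $k=2$ and $|V(X)|\le5$; in all other cases its length is at least seven.
In the remaining case we rotate the chain so that it ends with
$z_2\,q\dots y_1\,z_1$. The vertex $z_1$ has two neighbours on its own ring, and
one of them is some $z_j$ with $j\ge3$. We output the return edge $z_1z_j$, of
length $|V(X)|+j\ge7$.
\end{proof}

For later use we record when this procedure gives length exactly seven:
\begin{itemize}
\item[(R6)] $|V(X)|=6$ and the cycle has vertex set $V(X)\cup\{z_1\}$; or
\item[(R4)] $|V(X)|=4$, the vertex $q$ is adjacent to $z_2$ or $z_3$, and the
cycle has vertex set $V(X)\cup\{z_1,z_2,z_3\}$.
\end{itemize}

Now let $W$ be the vertex set of a union of components. Two distinct vertices
$x,y\in W$ are \emph{linked} if $xy\in E$, or if both have a neighbour in the
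same component $\Gamma$ of $G-W$. The \emph{link} $xy$ is the edge itself if it
exists, and otherwise a \emph{pseudo-edge} with \emph{label} $\Gamma$.

\begin{lemma}\label{lem:sep}
Let $A,N,A'$ partition $W$, with $|A|,|A'|\ge2$. If no vertex of $A$ is linked
to a vertex of $A'$, then $|N|\ge3$.
\end{lemma}

\begin{proof}
The set $N$ separates $A$ from $A'$ in $G$. As $G$ is structured, this is
impossible if $|N|\le2$.
\end{proof}

A \emph{plan on $W$} is a connected simple graph on $W$ of minimum degree at
least two whose edges are links. We require its pseudo-edges to have distinct
labels and to lie in a common block. The next lemma says that a pseudo-edge
costs no more than an edge.

\begin{lemma}\label{lem:realize}
Let $H$ be a plan on $W$, and assume that all processed components outside $W$
are 2VC. In polynomial time one can compute a cover $S'$ in which $W$ lies in
one processed component, all other components are components of $S$, and
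\[
\Phi(S')\le\Phi(S)+\cost(H)-\val(W).
\]
\end{lemma}

\begin{proof}
We grow $H$ into a subgraph of $G$, and pay for each increase of its cost with
the values of the components that it absorbs.

Replace each pseudo-edge by a path through its label that meets each component
of $S$ in at most one subpath, whose edges all lie in $S$. To find such a path,
contract the components inside the label. Since the labels are distinct, no
component is met by two paths. Add all edges of the components that are met.
Each such component $D$ brings $|E(D)|+1$ additional edges. Let $K$ be the block
that contains the new paths.

Suppose that $D$ is not a ring. It brings at most $b(D)$ blocks and $t(D)$
bridges. A vertex of $D$ can gain surplus only if the path meets $D$ in that
vertex alone and the vertex lies in no block of $D$. It then gains one unit, and
$t(D)\ge2$. Since $\frac37+\frac2{28}=\frac12$, Lemma~\ref{lem:value} shows that
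$\val(D)$ pays for the increase.

A ring $X$ that is met in at least one edge becomes part of $K$, and
$|V(X)|+1\le\frac97|V(X)|$. A ring that is met in a single vertex $u$ becomes a
leaf block, and we call it \emph{hanging}. We pay for its edges but not for its
block. We now remove the hanging rings one at a time. Throughout, all edges
incident with a hanging ring, other than its own, are incident with its vertex
$u$ and lie in $K$.

Let $X$ hang at $u$. By Lemma~\ref{lem:ham}, some Hamiltonian path of $X$ leads
from $u$ to a port. Apply Lemma~\ref{lem:chain} to this path, where the rings
are $X$ and the rings not yet absorbed. Let $Q$ be the resulting chain, and let
$m=|V(Q)|\ge4$. Replace the edges of $X$ by the $m$ edges of $Q$ and its final
edge. The rings of $Q$ have value $\frac97m$, of which $m+1$ has been spent on
edges. This leaves $\frac27m-1>0$, and there are three cases.
\begin{itemize}
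\item \emph{An exit to a vertex $y$ of the current graph.} A path from $y$ to
$u$ in the current graph ends with an edge of $K$. So $Q$ joins $K$, and no
block, bridge or surplus is created. Another hanging ring either joins $K$ too,
or keeps the stated property.
\item \emph{An exit to a component $D$ not yet absorbed.} We absorb $D$, which
is not a ring. The cost grows by $\frac m4+\cost(D)-1$, and by a further
$\frac12$ only if $D$ has a bridge. Now $\frac27m-\frac m4\ge\frac17$ and
$\frac17+\frac37\ge\frac12$, so this is paid for by Lemma~\ref{lem:value}.
\item \emph{A return edge of length $b\ge7$.} We create one block and $m-b$
bridges, and no surplus. The inequality $1+\frac{m-b}4\le\frac27m-1$ is
equivalent to $\frac m{28}+\frac b4\ge2$, which holds because $m\ge b\ge7$.
\end{itemize}
When no hanging ring is left, the graph obtained is the new processed component.
\end{proof}

It remains to find plans with $\cost(H)\le\val(W)$ that make progress.

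\subsection{Removing Cut-Vertices}\label{sec:cut}

Let $H$ be a connected graph on $W$ of minimum degree at least two. Let $B$ be a
leaf block with cut-vertex $v_0$, and put $A=V(B)\setminus\{v_0\}$. For
$z\in W\setminus V(B)$, let $P_z=v_0v_1\dots z$ be a shortest path in $H$. A
\emph{move from $B$ to $z$} is one of the following operations, where $a\in A$.
\begin{itemize}
\item[(i)] Add a link $az$.
\item[(ii)] Add links $av_{j+1}$ and $v_jz$, and delete $v_jv_{j+1}$. Here
$v_0v_1,\dots,v_jv_{j+1}$ are bridges, $z\ne v_{j+1}$, and the two links do not
have the same label.
\end{itemize}
If the two links in (ii) had the same label, then $a$ would be linked to $z$ and
(i) would apply. So a move to $z$ exists whenever these two links exist.

Either operation increases the number of edges by one. It creates a path between
$v_0$ and $a$ through all vertices of $P_z$. So it merges $B$, the new links,
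the remaining edges of $P_z$, and all blocks containing an edge of $P_z$ into
one block. No vertex gains surplus. An inner vertex of $P_z$ with positive
surplus loses at least one unit if both of its edges on $P_z$ are bridges. Let
$\beta$, $\theta$ and $\sigma$ be the numbers of blocks containing an edge of
$P_z$, of bridges on $P_z$, and of such inner vertices. Then
\begin{equation}\label{eq:move}
\text{the move increases $\cost(H)$ by at most }
1-\beta-\tfrac14\theta-\tfrac12\sigma .
\end{equation}

\begin{lemma}\label{lem:reach}
Let $v_0$ be incident with exactly one bridge, and let all blocks containing
$v_0$ be leaf blocks. Let $v_0v_1\dots v_r$, with $1\le r\le3$, be a path of
bridges whose inner vertices have degree two. Then there is a move from a leaf
block at $v_0$ to a vertex $z\notin\{v_1,\dots,v_r\}$.
\end{lemma}

\begin{proof}
Let $L$ consist of $v_0,\dots,v_r$ and the vertices of the blocks at $v_0$. The
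set $W\setminus L$ has at least two vertices, since it contains the non-cut
vertices of another leaf block. We may assume that, for each block $B$ at $v_0$,
the set $V(B)\setminus\{v_0\}$ is linked to nothing outside
$V(B)\cup\{v_1,\dots,v_r\}$. Otherwise (i) applies.

Fix one such block $B$, and let $A=V(B)\setminus\{v_0\}$. By
Lemma~\ref{lem:sep}, at least two of $v_1,\dots,v_r$ are linked to $A$. Let $U$
be the set of vertices among $v_0,\dots,v_{r-1}$ that are linked to
$W\setminus L$. Lemma~\ref{lem:sep} with $N=U\cup\{v_r\}$ gives $|U|\ge2$. Since
$r\le3$, there is a $j$ such that $v_j\in U$ and $v_{j+1}$ is linked to $A$.
This gives a move to a vertex of $W\setminus L$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $C$ be a component that is not 2VC. In polynomial time one can find a plan
$H$ on $V(C)$ with $\cost(H)\le\cost(C)$ and $b(H)+t(H)<b(C)+t(C)$.
\end{lemma}

\begin{proof}
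Root the block-cut tree at a leaf block, and let $v_0$ be a deepest cut-vertex.
All children of $v_0$ are leaf blocks. We find a move with
$\beta+\frac14\theta+\frac12\sigma\ge1$; by \eqref{eq:move} this suffices.

Suppose that the parent of $v_0$ is a block, and let $B$ be a child of $v_0$.
Since $G-v_0$ is connected, $V(B)\setminus\{v_0\}$ is linked to a vertex
$z\notin V(B)$. No edge at $v_0$ is a bridge, so the move to $z$ has
$\beta\ge1$.

Suppose that the parent of $v_0$ is a bridge $v_0v_1$. Follow the path
$v_0v_1\dots v_r$ until $r=3$ or $v_r$ has degree at least three, and take the
move given by Lemma~\ref{lem:reach}. We are done if $\beta\ge1$. Otherwise $P_z$
consists of bridges and continues beyond $v_r$. If $r=3$, then $\theta\ge4$. If
$r<3$, then $v_r$ has degree at least three and is incident with at least two
bridges, so its surplus is positive. In that case $\theta\ge2$ and $\sigma\ge1$.
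\end{proof}

A \emph{dumbbell} is a graph that consists of two blocks joined by a path of
$t\ge0$ bridges. Its cost is its number of edges plus $3+\frac t4$. For the
values of $t$ in the next lemma, some of this can be saved.

\begin{lemma}\label{lem:dumbbell}
Let $H\subseteq G$ be a dumbbell on $W$ with $t\in\{1,2,3,5,6,7\}$. In
polynomial time one can find a plan on $W$ of cost at most $\cost(H)-\frac14$.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be the blocks, joined by $v_0\dots v_t$ with $v_0\in V(B)$. If
$t\le3$, then Lemma~\ref{lem:reach} with $r=t$ gives a move with $\beta=1$ and
$\theta=t$, and we are done.

Let $t\ge5$, and put $Z=(V(B')\cup\{v_5,\dots,v_t\})$. A move from $B$ to a
vertex of $Z$ has $\theta\ge5$ and suffices, so assume that there is none. Then
Lemma~\ref{lem:reach} with $r=3$ gives a move from $B$ to $v_4$. Applied to $B'$
with $r=t-4$, it gives a move from $B'$ to a vertex of
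$V(B)\cup\{v_1,v_2,v_3\}$.

Every link of the second move has an end in $Z$. If it shared a label with a
link of the first move, we could redirect that link to $Z$ and obtain a move
from $B$ to $Z$. So all labels are distinct. After the first move,
$V(B)\cup\{v_1,\dots,v_4\}$ is the vertex set of a block, and after the second
the whole graph is 2VC. We added two edges and saved $1+\frac t4\ge\frac94$.
\end{proof}

\subsection{Merging Components}\label{sec:merge}

\begin{lemma}\label{lem:merge}
Suppose that $S$ is disconnected, that all its components are 2VC, and that the
component $C$ is not a ring. In polynomial time one can find a union of at least
two components, with vertex set $W$, and a plan $H$ on $W$ with
$\cost(H)\le\val(W)$.
\end{lemma}

\begin{proof}
Write $\Delta=\cost(H)-\val(W)$. Recall that $\val(K)\ge|E(K)|+2$ for every
component $K$ that is not a ring.

\medskip\noindent
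\emph{Case 1: every component adjacent to $C$ is a ring that is stuck at each of
its neighbours in $C$.} By Lemma~\ref{lem:stuck}, each such ring has six
vertices and a unique neighbour in $C$. Let $X$ be one of them, with neighbour
$w$. Since $G-w$ is connected, some path avoiding $C$ leads from $X$ to a ring
$X'$ whose neighbour in $C$ is $w'\ne w$. Let $W=V(C)\cup V(X)\cup V(X')$. Then
some $p\in V(X)$ is linked to some $p'\in V(X')$. By Lemma~\ref{lem:stuck}, $p$
is not adjacent to $w$, and $p'$ is not adjacent to $w'$.

Let $H$ consist of $C$, $X$, $X'$, the link $pp'$, an edge from $w$ to $X$, and
an edge from $w'$ to $X'$. Then $H$ is 2VC and $\Delta\le3-\frac{24}7<0$.

\medskip\noindent
\emph{Case 2: Case 1 does not hold.} If some $w\in V(C)$ is adjacent to another
component that is not a ring, let $Q$ be the trivial path $w$, and regard that
edge as its exit. Otherwise some ring is adjacent to a vertex $w\in V(C)$ and is
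not stuck at $w$. This gives a chain from $w$ whose last vertex has a neighbour
outside it, and we let $Q$ be the output of Lemma~\ref{lem:chain}.

Let $m=|V(Q)|-1$ be the number of ring vertices on $Q$, so that $m=0$ or
$m\ge4$. Let $H$ consist of $C$, the path $Q$, its final edge, and the component
that this edge enters if it is an exit. There are three possibilities.
\begin{itemize}
\item \emph{An exit to $C$.} It ends at a vertex other than $w$, and $m\ge4$. So
$H$ is 2VC and $\Delta\le1-\frac27m<0$.
\item \emph{An exit to another component.} Then $H$ is a dumbbell with $t=m+1$,
and
\[
\Delta\le\tfrac{m+1}4-\tfrac27m=\tfrac14-\tfrac m{28}.
\]
We are done if $m\ge7$. Otherwise $t\in\{1,5,6,7\}$, and
Lemma~\ref{lem:dumbbell} gives the required plan.
\item \emph{A return edge of length $b\ge7$.} The chain has at least two rings,
so $m\ge8$. Here $H$ is a dumbbell with $t=m+1-b$, and
\[
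\Delta\le2+\tfrac t4-\tfrac27m=\tfrac{9-b}4-\tfrac m{28}.
\]
We are done if $b\ge8$ or $m\ge14$. Otherwise $b=7$, $\Delta\le\frac3{14}$ and
$t=m-6\in\{2,\dots,7\}$. Lemma~\ref{lem:dumbbell} gives the required plan unless
$t=4$.
\end{itemize}
The only case left is $b=7$ and $m=10$, where $\Delta\le\frac17$. We treat it in
Appendix~\ref{app:ten}.
\end{proof}

\subsection{Approximation Factor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le\frac15$. By Lemma~\ref{lem:reduction}, it suffices
to consider a structured graph. If $n<5/\eps$, we solve the instance by
enumeration. Otherwise $n\ge25$, and we run the following algorithm.
\begin{enumerate}
\item Compute a canonical cover $S$ by Lemmas~\ref{lem:cover}
and~\ref{lem:canonical}, with $\eta=\eps/12$. All its components are raw.
\item If all components are rings, declare one of them processed.
\item While $S$ is not 2VC, find a plan as follows and apply
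Lemma~\ref{lem:realize} to it.
\begin{itemize}
\item If some component is not 2VC, apply Lemma~\ref{lem:cut} to such a
component, choosing the processed one if there is one.
\item Otherwise apply Lemma~\ref{lem:merge} to a component that is not a ring.
\end{itemize}
\end{enumerate}

From Step 2 on, some component is not a ring. The choice in Step 3 keeps at most
one processed component that is not 2VC, and it satisfies the hypothesis of
Lemma~\ref{lem:realize}. An iteration decreases the number of components unless
it uses Lemma~\ref{lem:cut} and the plan has no pseudo-edge. In that case it
decreases the total number of blocks and bridges. So there are $O(n^2)$
iterations.

After Step 1 we have $\Phi(S)=\frac97|S|\le\frac97(1+\frac\eps3)\opt$. Step 2
increases $\Phi$ by at most $2-\frac87=\frac67$. By Lemmas~\ref{lem:value},
\ref{lem:realize}, \ref{lem:cut} and~\ref{lem:merge}, Step 3 does not increase
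$\Phi$. Since $\eps\,\opt\ge5$, the output satisfies
\[
|S|\le\Phi(S)\le\Bigl(\tfrac97+\tfrac37\eps\Bigr)\opt+\tfrac67
\le\Bigl(\tfrac97+\eps\Bigr)\opt-2 .
\]
Lemma~\ref{lem:reduction} with $\alpha=\frac97+\eps$ completes the proof.
\end{proof}

\appendix
\section{Missing Proofs of Section 2}

\subsection{Proof of Lemma~\ref{lem:ham}}\label{app:ham}

We are done if one of the two neighbours of $u$ on $X$ is a port. For a triangle
this holds because $u$ is not a cut-vertex of $G$. Longer cycles have at least
three ports by Lemma~\ref{lem:three}, so it also holds for 4-cycles. Assume now
that neither neighbour is a port.

Let $X=uabcd$. Then $b$ is a port, and so is $c$. The vertices $a$ and $d$ do
not both have degree two, so by symmetry $a$ is incident with a chord. The chord
$ac$ gives the path $udcab$, and the chord $ad$ gives $uadcb$.

Let $X=uabcde$. At least two of $b,c,d$ are ports. Since (F1) fails, by symmetry
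$a$ is incident with a chord.
\begin{itemize}
\item If $ae\in E$, then the paths $ueabcd$ and $uaedcb$ end at $d$ and $b$, one
of which is a port.
\item Suppose that $ae\notin E$ and $ac\in E$. The path $uedcab$ ends at $b$, so
assume that $b$ is not a port. Then $c$ is a port. As $G$ is structured,
$\{u,c\}$ does not separate $\{a,b\}$ from the rest of $G$. So one of $ad$,
$bd$, $be$ is an edge. These give the paths $uedabc$, $uedbac$ and $uabedc$,
respectively, all ending at $c$.
\item Suppose that $ad$ is the only chord at $a$. The path $uedabc$ ends at $c$,
so assume that $c$ is not a port. Then $d$ is a port, and none of $a,c,e$ is.
Since (F2) fails, two of these three vertices are adjacent. Hence $ce\in E$, and
we take $uabced$. \qed
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:stuck}}\label{app:stuck}

Let $N$ be the set of neighbours of $w$ in $X$. Let $R$ be the set of vertices
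of $X$ with a neighbour outside $V(X)\cup\{w\}$. By Lemma~\ref{lem:three},
$|R|\ge2$. Since $X$ is stuck at $w$, no Hamiltonian path of $X$ joins $N$ to
$R$.

Take $u\in N$. By Lemma~\ref{lem:ham}, a Hamiltonian path joins $u$ to a port
$q\ne u$. Then $q\notin R$, so $q\in N$, and the reversed path shows that
$u\notin R$. Thus $|N|\ge2$ and $N\cap R=\emptyset$. No vertex of $N$ is
consecutive on $X$ to a vertex of $R$, so $|V(X)|\ge|N|+|R|+2\ge6$.

Suppose that $X$ is also stuck at $w'\ne w$, with neighbour set $N'$. By
Lemma~\ref{lem:three}, some $p\in V(X)$ has a neighbour outside
$V(X)\cup\{w,w'\}$. By the argument above, the sets $N$, $N'$ and $\{p\}$ are
pairwise disjoint and pairwise non-consecutive on $X$. This requires eight
vertices, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:canonical}}\label{app:canonical}

Apply the following steps as long as possible.
\begin{itemize}
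\item[(a)] If a triangle is a block with at least two cut-vertices, delete an
edge that joins two of them.
\item[(b)] Let $B$ be a leaf block with at most five edges and with cut-vertex
$u$. It is a cycle, or a 4-cycle with a chord, so it has a spanning cycle of
length at most five. By Lemma~\ref{lem:ham}, we can replace the edges of $B$ by
a Hamiltonian path from $u$ to a port, together with an edge from that port to a
vertex outside $B$.
\item[(c)] Let $K$ be a 2VC component with at most six edges that is not a
cycle. If $K$ has a spanning cycle, replace a chord of that cycle by an edge
leaving $K$. Otherwise $K$ is $K_{2,3}$. By Lemma~\ref{lem:three}, one of its
vertices of degree two has an edge leaving $K$, and we substitute this edge for
one of its two edges in $K$.
\end{itemize}
Each step keeps $S$ a cover, does not increase $|S|$, and splits no component.
None creates a component that is a cycle: (a) leaves a bridge, while (b) and (c)
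leave a vertex of degree at least three.

Step (a) decreases $|S|$, and step (c) decreases the number of components. Step
(b) either decreases the number of components, or merges $B$ with at least one
other block or bridge. So the process stops after polynomially many steps. Every
component that is then a cycle of length at most six was present at the start,
and hence is a ring. The final cover is therefore canonical. \qed

\subsection{Proof of Lemma~\ref{lem:value}}\label{app:value}

The claim holds by definition for processed components. If $K$ is raw and 2VC,
then $|E(K)|\ge7$, so $\frac27|E(K)|\ge2$.

Let $K$ be raw and not 2VC, with $\lambda\ge2$ leaf blocks. A vertex of positive
surplus $k$ has degree at least $k+2$ in the block-cut tree. Hence
$s(K)\le\lambda-2$. Since the cover is canonical,
$\frac27|E(K)|\ge b(K)+\frac57\lambda+\frac27t(K)$. Therefore
\[
\val(K)-\cost(K)\ge\tfrac57\lambda-1-\tfrac{\lambda-2}2+\tfrac{t(K)}{28}
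=\tfrac3{14}\lambda+\tfrac{t(K)}{28}\ge\tfrac37+\tfrac{t(K)}{28}. \qed
\]

\subsection{The Last Case of Lemma~\ref{lem:merge}}\label{app:ten}

Here $m=10$, so the chain consists of two rings: first $X'$ and then $X$. The
dumbbell $H$ consists of a 7-cycle $B$, a path $v_0v_1v_2v_3v_4$ with
$v_0\in V(B)$ and $v_4=w$, and $C$. It satisfies
$\cost(H)\le\val(W)+\frac17$. One of (R6) and (R4) holds, and in both cases
$v_0,\dots,v_3$ lie on $X'$. Put $A=V(B)\setminus\{v_0\}$ and
$C^-=V(C)\setminus\{w\}$.

A move from $B$ to a vertex of $C^-$ lowers the cost by at least one, by
\eqref{eq:move}. So assume that there is none. In particular, $A$ is not linked
to $C^-$. Let $Y\subseteq\{v_1,\dots,v_4\}$ be the set of vertices linked to
$A$, and let $U\subseteq\{v_0,\dots,v_3\}$ be the set of vertices linked to
$C^-$. Lemma~\ref{lem:sep} gives $|Y|,|U|\ge2$. There is no $j$ with $v_j\in U$
and $v_{j+1}\in Y$. Hence
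\[
|Y|=2\qquad\text{and}\qquad U=\{v_j: 0\le j\le3,\ v_{j+1}\notin Y\}.
\]

Suppose first that $w\notin Y$, so that $v_3$ is linked to some $z\in C^-$. Now
$A$ is not linked to $V(C)$. By Lemma~\ref{lem:sep}, at least three of
$v_0,\dots,v_3$ are linked to $V(C)$. So some $v_j\notin U$ is linked to $w$,
and $v_{j+1}$ is linked to some $a\in A$. Add the links $av_{j+1}$, $v_jw$ and
$v_3z$, and delete $v_jv_{j+1}$ and $v_3w$. The labels are distinct, because $a$
is not linked to $V(C)$ and $v_j\notin U$. The result is 2VC and has one more
edge than $H$, so its cost is $\cost(H)-1$, and we are done.

We may now assume that, for some $i\in\{1,2,3\}$,
\[
Y=\{v_i,w\}\qquad\text{and}\qquad U=\{v_0,v_1,v_2\}\setminus\{v_{i-1}\}.
\]

\medskip\noindent
\emph{Case (R6).} Here $X'$ is a 4-cycle on $\{v_0,\dots,v_3\}$. One of the two
neighbours of $v_3$ on $X'$ lies in $U$; call it $u$. Take $C$, the edge $wv_3$,
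a Hamiltonian path of $X'$ from $v_3$ to $u$, and a link from $u$ to $C^-$. This
is a 2VC plan on the smaller set $V(C)\cup V(X')$, with $\Delta\le1-\frac87<0$.

\medskip\noindent
\emph{Case (R4).} Here $X$ is a 4-cycle and
$V(X')=\{v_3,v_2,v_1,v_0,z_2,z_1\}$, where $v_0=z_3$. There is a Hamiltonian
path $y_1\dots q$ of $X$ with $y_1$ adjacent to $z_1$, and with $q$ adjacent to
$z_2$ or $v_0$.

Call $y\in A$ an \emph{end} if $G[V(B)]$ has a Hamiltonian path from $v_0$ to
$y$. Suppose that an end $y$ has a neighbour outside $V(B)$, and consider the
chain that follows $wv_3v_2v_1v_0$ and then this path. Either it has a return
edge of length at least eight, or Lemma~\ref{lem:chain} applies to it. In the
second event we obtain an exit with $m\ge10$, or a return edge of length at
least seven with $m\ge14$. All these outcomes were settled in the proof of
Lemma~\ref{lem:merge}. So we assume that no end has a neighbour outside $V(B)$.

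If $q$ were adjacent to $z_2$, the path $v_0z_2q\dots y_1z_1$ would make $z_1$
an end. Its neighbours on $X'$ would then be $z_2$ and $v_0$. The path
$v_0z_1y_1\dots qz_2$ would make $z_2$ an end too, and $X'$ would be a triangle.
So $q$ is adjacent to $v_0$, and $v_0q\dots y_1z_1z_2$ shows that $z_2$ is an
end. Its neighbours on $X'$ are thus $v_0$ and $z_1$. The other neighbour of
$z_1$ on $X'$ lies in $\{v_1,v_2,v_3\}$, so it is $v_i$.

We build two paths. The first starts at $w$, visits $v_1,v_2,v_3$, and ends with
a link to $C^-$. If $i\ne2$, then $v_1\in U$, and we take $wv_3v_2v_1$. If
$i=2$, then $v_2\in U$. In this case $v_0z_2z_1v_2$ is a subpath of the 6-cycle
$X'$, so $v_1v_3\in E$, and we take $wv_3v_1v_2$.

The second path joins $v_i$ to $w$ through all of $V(B)$. Apply
Lemma~\ref{lem:sep} to the set $V(X)\cup\{z_2\}$ with $N=\{z_1,v_0\}$. Since
$z_2$ is an end, it shows that some $y\in V(X)$ is linked to $v_i$ or to $w$. We
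choose $y$ linked to $w$ if possible.

The vertex $q$ and the two neighbours of $y_1$ on $X$ are ends, and $y$ is not.
So either $y=y_1$, or $y$ is opposite to $y_1$ on $X$ and consecutive to $q$. In
both cases $X$ has a Hamiltonian path from $q$ to $y$, and
$R=z_1z_2v_0q\dots y$ is a Hamiltonian path of $G[V(B)]$.

If $y$ is linked to $w$, extend $R$ by the edge $v_iz_1$ and the link $yw$.
Otherwise no vertex of $V(X)\cup\{z_2\}$ is linked to $w$. As $w\in Y$, the
vertex $z_1$ is linked to $w$, and we extend $R$ by the links $wz_1$ and $yv_i$.
These two links do not have the same label, since $y$ is not linked to $w$. The
links of the second path share no label with the link of the first, since $A$ is
not linked to $C^-$.

Together with $C$, the two paths form a 2VC plan on $W$ with $|E(C)|+12$ edges.
Hence $\Delta\le2-\frac{20}7<0$. \qed

\end{document}
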